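# Superballistic center-of-mass motion of quantum bright solitons from the many-particle master equation: Exact recoils and spreading at large atom loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the center-of-mass spreading of a quantum bright soliton under single-, two- and three-particle losses from the Lindblad equation of the attractive Lieb-Liniger gas. The existing analytical solution [Phys. Rev. A **93**, 013605 (2016)] contains an undetermined step size and requires that few atoms have been lost. We remove both restrictions. For every particle number $N$, we obtain the position and velocity steps of a loss event in closed form. The position step is smaller than previously assumed by a factor of order $N$, while the superballistic contribution to the variance is up to 4.2 times larger. For single-particle losses, we prove a formula for the spreading with an explicit error bound, without mean-field, linearization or adiabatic approximations. For $^7$Li parameters, the error is below 1% after 39% of the atoms have been lost. For any mixture of the three loss mechanisms, we prove a Gaussian limit law within the standard weak-loss description, including breakup of the soliton.

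## I. Introduction

A wave packet spreads superballistically if its width grows faster than linearly in time, as happens in fluctuating random potentials [1]. Weiss, Cornish, Gardiner and Breuer [2] predicted such behavior for the center of mass of a bright soliton that loses atoms. Solving the stochastic model of Ref. [3] at constant particle number, they found

$$
(\Delta X)^2\simeq\sigma_{X,0}^2+\sigma_{V,0}^2t^2+\Gamma\sigma_X^2\,t+\tfrac13\Gamma\sigma_V^2\,t^3 . \tag{1}
$$

Here $\Gamma$ is the rate of loss events, each of which adds Gaussian steps of widths $\sigma_X$ and $\sigma_V$ to position and velocity. They set $\sigma_X$ equal to the soliton width, fixed $\sigma_V$ by minimal uncertainty, and left a microscopic determination open.

In this paper we calculate the steps from the many-particle wave function, and we follow the spreading until a large fraction of the atoms is gone. The second task is necessary because, for typical initial traps, the last term of Eq. (1) dominates only after about 15% of the atoms have been lost. It is also the harder one, since every loss event excites the soliton.

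Bright solitons have been produced with lithium and rubidium atoms [4,5], and their many-particle ground state is known exactly [6–8]. In optics, a $t^3$ law is familiar as Gordon-Haus jitter [9], usually treated by linearization [10]. The work closest to ours is that of Tsang [11]. For linear loss, he expressed the jitter exactly through the time-dependent width, chirp and bandwidth of the pulse, and took these three functions from the classical field equation. Our single-particle result starts from the same identity and controls the three functions in the full quantum dynamics. A recent treatment beyond linearization [12] addresses the intrinsic quantum dynamics of solitons by mode truncation and Born-Markov methods.

Weak $n$-particle losses have been analyzed for extended Lieb-Liniger gases [13,14], and local correlations of the attractive ground state are known [15]. To our knowledge, neither the exact recoils for $n\ge2$ nor an error bound for the many-particle spreading has been given before.

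Section II introduces the soliton without losses. Section III adds losses and solves a single loss event. Section IV presents the spreading and applies it to $^7$Li, and Sec. V concludes. The proofs are in Appendices A–C.

## II. Modeling the soliton in the absence of decoherence

### A. Overview of Sec. II

We recall the ground state and introduce the excitation energy used in the proofs (Sec. II B), and then specify the initial state (Sec. II C). We set $\hbar=m=1$ and write $c=|g_{\rm 1D}|$. In physical units, $c$ is the velocity $|g_{\rm 1D}|/\hbar$.

### B. Ground state and excitation energy

The Hamiltonian is

$$
H=K+U,\qquad K=\tfrac12\sum_jp_j^2,\qquad U=-c\sum_{j<k}\delta(x_j-x_k).
$$

Its internal ground state $\phi_N$ has energy $-B(N)$ [6], where

$$
\phi_N=\exp\Big(-\frac c2\sum_{j<k}|x_j-x_k|\Big),\qquad B(N)=\frac{c^2N(N^2-1)}{24}.
$$

The soliton length is $\xi=1/[c(N-1)]$, and the excitation gap is $E_{\rm gap}=c^2N(N-1)/8$.

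The excitation energy $\mathcal E=H+B(N)$ is nonnegative. Indeed, for every $N$-particle wave function $\Psi$,

$$
\langle\mathcal E\rangle=\frac12\sum_j\|A_j\Psi\|^2,\qquad A_j=\partial_j+\frac c2\sum_{k\ne j}\operatorname{sgn}(x_j-x_k). \tag{2}
$$

This standard factorization follows by expanding the square. The cross terms give $U$ after an integration by parts, and the squared signs give $\frac{c^2}{8}\sum_{j=1}^N(N+1-2j)^2=B(N)$. Note that $A_j\phi_N=0$.

### C. Spreading of the center-of-mass density

Let $X$ and $V$ be the position and velocity of the center of mass. As in Ref. [2], a weak trap with oscillator length $\ell$ is opened at $t=0$. The *standard initial state* is $\Phi(X)\phi_{N_0}$, with a real Gaussian $\Phi$ and

$$
\sigma_{X,0}^2=\frac{\ell^2}{2N_0},\qquad \sigma_{V,0}^2=\frac1{2N_0\ell^2}.
$$

Without losses, $(\Delta X)^2=\sigma_{X,0}^2+\sigma_{V,0}^2t^2$.

## III. Decoherence via single-, two- and three-particle losses

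### A. Overview of Sec. III

Section III B states the master equation, and Sec. III C gives the exact effect of one loss event. Section III D defines the weak-loss description, which is needed only in Sec. IV D.

### B. Particle losses

With the field operator $\psi(x)$, local losses are described by [13]

$$
\dot\rho=-i[H,\rho]+\sum_{n=1}^3\kappa_n\int dx\,\Big(\psi^n\rho\,\psi^{\dagger n}-\tfrac12\{\psi^{\dagger n}\psi^n,\rho\}\Big). \tag{3}
$$

The terms with $n=2,3$ are used only at the level of golden-rule rates and the corresponding jumps.

### C. Exact description of a loss event

**Result 1** (Appendix A). *Let $N>n$ atoms be in their internal ground state, with any center-of-mass state. Events removing $n$ atoms occur at the rate*

$$
\Gamma_N^{(n)}=\kappa_nc^{n-1}[(n-1)!]^2\binom{N+n-1}{2n-1}. \tag{4}
$$

*The $M=N-n$ remaining atoms have center-of-mass position $X+\delta X$ and velocity $V+\delta V$. The steps are independent of the center-of-mass state, have zero mean and zero symmetrized covariance, and have variances*

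$$
\sigma_{V,n}^2=\frac{n^2c^2}{4(2n+1)}\,\frac{N+n}{N-n}, \tag{5}
$$

$$
\sigma_{X,n}^2=\frac{2n^2}{c^2N^2(N-n)^2}\sum_{j=n}^{N-1}\frac1{j^2}. \tag{6}
$$

*The remaining atoms have mean internal excitation energy*

$$
Q=\frac{n^3c^2(M-1)}{4(2n+1)}. \tag{7}
$$

Equation (4) is a local correlation function of the kind studied in Ref. [15]. For large $N$ it becomes the rate $N^{2n-1}/(nt_n)$ of Ref. [2], with $1/t_1=\kappa_1$, $1/t_2=\kappa_2c/3$ and $1/t_3=\kappa_3c^2/10$. For $n=1$, Eqs. (5) and (6) reduce to the known kinetic energy and size of the ground state [7,8].

### D. Weak-loss description

Suppose that events are rare on the internal time scale, $\Gamma\ll E_{\rm gap}$. Following Ref. [13], the state after each event is then replaced by its diagonal part in the Bethe eigenbasis.

For attractive interactions, this basis is complete and consists of freely moving ground-state clusters, or strings [16]. An event thus produces clusters of sizes $M_a$ and velocities $v_a$, distributed according to the Born rule. By integrability, later collisions change neither sizes nor velocities.

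We call the largest cluster the soliton. Its particle number and velocity form a Markov jump process with rates (4). Its position obeys $\dot X=V$, where we neglect the microscopic displacements during events and collisions. We refer to this as the *weak-loss process*.

## IV. Results

### A. Overview of Sec. IV

Section IV B determines the coefficients in Eq. (1). Section IV C treats single-particle losses directly from Eq. (3), at any loss rate. Section IV D treats all three mechanisms in the weak-loss process, and Sec. IV E gives numbers.

### B. First order in the loss rates and characteristic time scales

The no-jump terms in Eq. (3) act only on internal coordinates. After a jump, the center of mass of the remaining atoms moves freely, whatever their internal state. An event at time $s$ therefore adds $\sigma_{X,n}^2+(t-s)^2\sigma_{V,n}^2$ to the variance at time $t$. To first order in the $\kappa_n$, and for every $N_0>3$,

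$$
(\Delta X)^2=\sigma_{X,0}^2+\sigma_{V,0}^2t^2+\sum_n\Gamma_{N_0}^{(n)}\Big(\sigma_{X,n}^2t+\tfrac13\sigma_{V,n}^2t^3\Big). \tag{8}
$$

This confirms the form of Eq. (1) and leaves no free parameter. The two loss terms are equal at $t^*=\sqrt3\,\sigma_{X,n}/\sigma_{V,n}$. For large $N$ the values are:

| | $n=1$ | $n=2$ | $n=3$ | Ref. [2] |
|---|---|---|---|---|
| $\sigma_V^2/c^2$ | $1/12$ | $1/5$ | $9/28$ | $3/(4\pi^2)$ |
| $\sigma_X/\xi$ | $1.81/N$ | $2.27/N$ | $2.67/N$ | $1.81$ |
| $c^2N^2t^*$ | $10.9$ | $8.8$ | $8.1$ | $\propto N$ |

The superballistic coefficient exceeds that of Ref. [2] by factors of 1.1, 2.6 and 4.2. The position step is of order $\xi/N$, because removing $n$ atoms at a distance $\xi$ from the center shifts the mean position of the others by only $n\xi/N$.

After a small fraction $\eta$ of the atoms has been lost, the diffusive term is of order $\eta\xi^2/N$, far below $\sigma_{X,0}^2$. The short-time diffusive regime of Refs. [2,3] is therefore absent from Eq. (8).

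### C. Single-particle losses at any loss rate

Let $\kappa_1=\gamma$ and $\kappa_2=\kappa_3=0$, so that the mean atom number is $\bar N=N_0e^{-\gamma t}$. As in Ref. [11], we define

$$
(\Delta X)^2=\Big\langle\Big(\sum_jx_j\Big)^2\Big\rangle\Big/\bar N^2 .
$$

This weights each experimental run by $(N/\bar N)^2$. For the standard initial state at fixed $\gamma t$, the unweighted average differs by a relative amount $O(N_0^{-1/2})$ (Appendix B 4).

**Result 2** (Appendix B). *Consider any initial state of $N_0\ge2$ atoms with finite $R_0^2=\langle x_1^2\rangle$, finite $\epsilon_0=\langle\mathcal E\rangle/N_0$, and $\langle x_1p_1+p_1x_1\rangle=0$. For all $\gamma,t>0$, the solution of Eq. (3) satisfies*

$$
(\Delta X)^2=\langle(X+Vt)^2\rangle_0+\Lambda(t)+r(t), \tag{9}
$$

*where*

$$
\Lambda=\frac{R_0^2}{N_0}\big(e^{\gamma t}-1\big)+\frac{N_0-1}{12N_0}\,c^2t^2\big[(N_0-2)\,h_1(\gamma t)+\gamma t\big], \tag{10}
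$$

$$
h_1(y)=1-\frac{2(y-1+e^{-y})}{y^2}.
$$

*The remainder obeys*

$$
|r|\le\frac{\gamma e^{\gamma t}}{N_0}\Big(4R_0\,w\,t^2+\frac53\,w^2t^3\Big), \tag{11}
$$

$$
w^2=e^{2\gamma t}\Big[4\epsilon_0+4\gamma^2R_0^2+\frac{c^2(N_0-1)}{6}\big(1-e^{-3\gamma t}\big)\Big]. \tag{12}
$$

*Moreover, the excitation energy per atom, $\langle\mathcal E\rangle/\bar N$, is at most $w^2/2$.*

Let $v_s^2=c^2(N_0^2-1)/12$ be the mean squared velocity of an atom inside the ground-state soliton, and let $t_0=\sqrt3R_0/v_s$. The relative error then satisfies

$$
\frac{|r|}{\Lambda}\le e^{5\gamma t/4}\left[\frac{4\sqrt3\,t\,t_0}{t^2+t_0^2}\,\frac w{v_s}+5\,\frac{w^2}{v_s^2}\right]. \tag{13}
$$

For the standard initial state, $\epsilon_0=\sigma_{V,0}^2/2$, and Eq. (12) gives

$$
\frac{w^2}{v_s^2}\le e^{2\gamma t}\left[\frac{2(1-e^{-3\gamma t})+12\,\xi^2/\ell^2}{N_0}+\frac43(\gamma t_0)^2\right]. \tag{14}
$$

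Here and below, $\xi$ is the initial soliton length. At $\gamma t$ of order one, the relative error is thus $O(1/N_0+\gamma^2t_0^2)$. The bound remains informative up to $\gamma t$ of order $\ln N_0$, provided $\gamma t_0$ is small enough.

The estimate does not require rare events. It is useful even when many atoms are lost within one internal period. For large $N_0$, Eq. (10) agrees with inserting an adiabatic classical soliton into the identity of Ref. [11]. Result 2 proves that closure, with an explicit error.

### D. Any mixture of single-, two- and three-particle losses

Let $N(s)$ solve the rate equation $\dot N=-\sum_nN^{2n-1}/t_n$ with $N(0)=N_0$.

**Result 3** (Appendix C). *Consider the weak-loss process with the standard initial state. Let $N_0\to\infty$ at fixed $c$, $t$, $\ell/\xi$ and $a_n=N_0^{2n-2}/t_n$. Then the soliton position divided by $c\sqrt{N_0}$ converges in distribution to a centered Gaussian. In unscaled form, the variance of this Gaussian is*

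$$
(\Delta X)^2=\sigma_{V,0}^2t^2+c^2\sum_{n=1}^3\alpha_n\int_0^t(t-s)^2\,\frac{N(s)^{2n-1}}{t_n}\,ds, \tag{15}
$$

$$
\alpha_n=\frac n{4(2n+1)} .
$$

In this limit $\Gamma/E_{\rm gap}=O(1/N_0)$, so the condition of Sec. III D is met. The Gaussian random walk in velocity space postulated in Ref. [2] emerges as a limit law.

If one mechanism dominates, the integral is elementary:

$$
\frac{(\Delta X)^2}{\sigma_{V,0}^2t^2}=1+2\alpha_n\frac{\ell^2}{\xi^2}\,h_n(y). \tag{16}
$$

For $n=1$ we have $y=t/t_1$, in agreement with Result 2. For the other two mechanisms,

$$
h_2=1-\frac8{3y^2}\Big[(1+y)^{3/2}-1-\frac32y\Big],\qquad y=\frac{2N_0^2t}{t_2},
$$

$$
h_3=1-\frac{32}{21y^2}\Big[(1+y)^{7/4}-1-\frac74y\Big],\qquad y=\frac{4N_0^4t}{t_3}.
$$

Three consequences follow.

*The spreading is superballistic throughout the decay.* After division by $t^2$, the kernel in Eq. (15) becomes $(1-s/t)^2$. Hence $\Delta X/t$ increases strictly. For a single mechanism it tends to $(\sigma_{V,0}^2+\alpha_nc^2N_0)^{1/2}$.

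*The $t^{3/2}$ law has a finite window.* For a small lost fraction $\eta$, we have $h_n\simeq\eta/3$. The loss term dominates once $\eta$ exceeds $18\,\xi^2/\ell^2$, $15\,\xi^2/\ell^2$ or $14\,\xi^2/\ell^2$ for $n=1,2,3$. The window closes when $\eta$ becomes of order one.

*The spreading depends only weakly on the mechanism.* The coefficients are $\alpha_n=1/12,\ 1/10,\ 3/28$. An integration by parts gives, for any mixture,

$$
(\Delta X)^2-\sigma_{V,0}^2t^2=2\bar\alpha\,c^2\int_0^t(t-s)\,[N_0-N(s)]\,ds,\qquad \frac1{12}\le\bar\alpha\le\frac3{28}. \tag{17}
$$

Given $c$, a measured decay curve fixes the loss-induced width to within $\pm7\%$, without knowledge of the individual loss constants.

### E. Bright solitons in $^7$Li

We evaluate the formulas for the parameters that Ref. [2] takes from Ref. [4]: scattering length $-0.21$ nm, $\omega_\perp=2\pi\times710$ Hz and $N_0=6000$. We choose $\ell=10\,\xi$. Then $c=1.87\ \mu$m/s and $\xi\approx0.8\ \mu$m. The time $t^*$ lies between 0.6 and 0.8 ms, compared with 3.4 s in Ref. [2].

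For single-particle losses with $t_1=20$ s, Eq. (10) gives a loss-induced variance of $0.03\ \mu{\rm m}^2$ at $t=0.1$ s. The steps assumed in Ref. [2] give $64\ \mu{\rm m}^2$, which the bound (11) excludes.

At $t=10$ s, 39% of the atoms have been lost. The width is $\Delta X\approx0.19$ mm, compared with $0.10$ mm without losses. Equations (13) and (14) guarantee $|r|/\Lambda<0.8\%$.

For three-particle losses with the loss constant of Ref. [2], we have $t_3/(4N_0^4)\approx2.7$ s and $\Gamma/E_{\rm gap}\approx0.1$. Equation (16) predicts $\Delta X\approx0.22$ mm at $t=10$ s.

The enhancement (16) does not depend on the atomic species. For $\ell=10\,\xi$, by the time half the atoms are gone, the width exceeds its lossless value by factors of 2.1, 2.5 and 2.8 for $n=1,2,3$.

## V. Conclusion and outlook

We have obtained the following results for a bright soliton in one dimension.

1. The position step, velocity step and heating caused by an $n$-particle loss event are known exactly for every $N$ [Eqs. (5)–(7)]. This fixes the free parameter of Ref. [2], removes its diffusive regime and increases its superballistic coefficient.
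2. For single-particle losses, the spreading under the full many-particle master equation is given in closed form with a rigorous error bound [Eqs. (9)–(12)].
3. For any mixture of losses, the weak-loss process has a Gaussian limit law valid at any fixed lost fraction [Eq. (15)]. It describes the passage from $t^{3/2}$ spreading to faster-than-lossless ballistic spreading.

Result 3 is proved for the weak-loss process. For $n=2,3$, the reduction of Eq. (3) to that process is the usual physical assumption, and we have not proved it. An analog of Result 2 for these losses remains open. It would be needed for the $^{85}$Rb parameters of Ref. [5], where $\Gamma\ll E_{\rm gap}$ fails. Corrections from transverse motion are also outside our model.

## Appendix A: Deriving the effect of one loss event

### 1. Separation of the center of mass

A jump maps $\Psi$ to $\Psi(x,\ldots,x,x_1,\ldots,x_M)$, after which $x$ is traced out. Regard $x$ as the coordinate of a fictitious particle of mass $n$. Let $X'$ be the center of mass of the remaining atoms, so that $X=(nx+MX')/N$. Before the trace, the wave function is proportional to $\Phi(X)\chi$, where

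$$
\chi=\phi_M(x_1,\ldots,x_M)\,f(x),\qquad f(x)=\exp\Big(-\frac{nc}2\sum_{i=1}^M|x-x_i|\Big). \tag{A1}
$$

The factor $\chi$ is translation invariant. The steps are

$$
\delta X=\frac nN(X'-x),\qquad \delta V=-\frac pM,
$$

where $p$ is conjugate to $x-X'$ and acts on $\chi$ as $-i\partial_x$. Both steps act only on $\chi$, so they are independent of the center-of-mass state. Their means and symmetrized covariance vanish because $\chi$ is real and even under reflection. Mixed center-of-mass states follow by linearity.

### 2. Rate

Order the $N$ positions, and let $y_j$ be the gap between the $j$th and the next. Since $\sum_{j<k}|x_j-x_k|=\sum_jj(N-j)y_j$, the gaps under $|\phi_N|^2$ are independent exponential variables with rates $cj(N-j)$.

An event with $k$ remaining atoms on the left and $k'=M-k$ on the right sets $y_{k+1}=\dots=y_{k+n-1}=0$. Its contribution to $\int\langle\psi^{\dagger n}\psi^n\rangle dx$ is the joint density of these gaps at zero,

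$$
\prod_{j=k+1}^{k+n-1}cj(N-j)=c^{n-1}[(n-1)!]^2\,\frac{(n)_k(n)_{k'}}{k!\,k'!},
$$

with $(a)_k=a(a+1)\cdots(a+k-1)$. There is no further combinatorial factor: $N!/M!$ times the $M!$ orderings of the remaining atoms normalizes the ordered sector.

The Chu-Vandermonde identity

$$
\sum_{k+k'=M}\frac{(a)_k(b)_{k'}}{k!\,k'!}=\frac{(a+b)_M}{M!} \tag{A2}
$$

now gives Eq. (4). It also gives the probability of $k$,

$$
\pi_k=\frac{M!}{(2n)_M}\,\frac{(n)_k(n)_{k'}}{k!\,k'!}.
$$

### 3. Velocity step and heating

From Eq. (A1), $\partial_x\chi=-\frac{nc}2(k-k')\chi$. Using $(n)_k=n\,(n+1)_{k-1}$ in Eq. (A2), we find

$$
\langle kk'\rangle=\frac{nM(M-1)}{2(2n+1)},\qquad 
\langle(k-k')^2\rangle=M^2-4\langle kk'\rangle=\frac{M(M+2n)}{2n+1}.
$$

Hence $\langle p^2\rangle=n^2c^2(N^2-n^2)/[4(2n+1)]$, which is Eq. (5).

For the $M$-atom operators in Eq. (2), we have $A_i\chi=-\frac{nc}2\operatorname{sgn}(x_i-x)\chi$. Thus $\langle\mathcal E\rangle=Mn^2c^2/8$ in the original rest frame. Subtracting the recoil energy $M\sigma_{V,n}^2/2$ gives Eq. (7).

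### 4. Position step

Put $Z=cM(X'-x)$. For $j\le k$, the gap $y_j$ separates $x$ from exactly $j$ remaining atoms, and $cjy_j$ is exponential with rate $N-j$. The right side is analogous. Therefore

$$
\langle e^{i\theta Z}\rangle=\sum_k\pi_k\prod_{j=1}^k\frac{N-j}{N-j+i\theta}\,\prod_{j=1}^{k'}\frac{N-j}{N-j-i\theta}.
$$

Insert $\prod_{j=1}^k(N-j+z)=(n+z)_M/(n+z)_{k'}$ and its mirror image. Equation (A2) with $a=n-i\theta$ and $b=n+i\theta$ gives

$$
\langle e^{i\theta Z}\rangle=\frac{(n)_M^2}{|(n+i\theta)_M|^2}=\prod_{j=n}^{N-1}\frac{j^2}{j^2+\theta^2}.
$$

Thus $\langle Z^2\rangle=2\sum_{j=n}^{N-1}j^{-2}$. Since $\delta X=nZ/(cNM)$, Eq. (6) follows.

### 5. Tail of the velocity step

Appendix C needs a tail bound that is uniform in $N$. Fix the $x_i$, normalize $\|f\|=1$, and put $\beta=ncM/2$. Then $|f'|\le\beta f$, and $\max f^2\le\|f\|\,\|f'\|\le\beta$. Moreover,

$$
f''=f_1-nc\sum_i\delta(x-x_i)f,\qquad\|f_1\|\le\beta^2 .
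$$

The Fourier transform therefore obeys $p^2|\hat f|\le|\hat f_1|+2\beta^{3/2}$. For $z>0$,

$$
\int_{|p|>z\beta}p^2|\hat f|^2\frac{dp}{2\pi}\le\beta^2\Big(\frac2{z^2}+\frac8{\pi z}\Big).
$$

Write $\mathbb E[Y;\mathcal A]$ for the mean of $Y$ restricted to the event $\mathcal A$. Averaging over the $x_i$ gives

$$
\mathbb E\big[\delta V^2;\,|\delta V|>znc/2\big]\le\frac{n^2c^2}4\Big(\frac2{z^2}+\frac8{\pi z}\Big). \tag{A3}
$$

## Appendix B: Deriving the result for single-particle losses

### 1. Moment equations

Each atom is lost independently at rate $\gamma$, and a loss acts as a partial trace. There are at most $N_0$ events. Both the partial traces and the unitary evolution between them keep the energy and the second moments finite.

Define

$$
G=\sum_jx_j,\quad P=\sum_jp_j,\quad I=\sum_jx_j^2,\quad D=\tfrac12\sum_j(x_jp_j+p_jx_j).
$$

The Hamiltonian gives $i[H,G]=P$, $i[H,P]=0$ and $i[H,I]=2D$. It also gives the virial identity $i[H,D]=2K+U$, because $K$ and $U$ have degrees $-2$ and $-1$ under dilations. The loss term multiplies each normally ordered $k$-particle operator by $-k\gamma$.

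At time $s$, let $R^2$, $q$, $\epsilon$ and $b$ be the expectation values of $I$, $D$, $\mathcal E$ and $B$, each divided by $\bar N(s)$. Then $q(0)=0$ and

$$
\frac{dR^2}{ds}=2q,\qquad \dot q=\frac{\langle2K+U\rangle}{\bar N}. \tag{B1}
$$

The operator $B=\frac{c^2}{24}[N(N-1)(N-2)+3N(N-1)]$ is a sum of a three- and a two-particle operator. Hence

$$
b=\frac{c^2(N_0-1)}{24}\big[(N_0-2)e^{-2\gamma s}+3e^{-\gamma s}\big]. \tag{B2}
$$

The loss term maps $\mathcal E$ to

$$
-\gamma K-2\gamma U-3\gamma B+\frac{\gamma c^2}8N(N-1)=-3\gamma\mathcal E+\gamma(2K+U)+\frac{\gamma c^2}8N(N-1).
$$

By Eq. (B1), the term $2K+U$ is a total time derivative, so

$$
\dot\epsilon=-2\gamma\epsilon+\gamma\dot q+S,\qquad S=\frac{\gamma c^2(N_0-1)}8e^{-\gamma s}. \tag{B3}
$$

### 2. Bound on the excitation energy

Conjugating $\mathcal E\ge0$ with $e^{i\lambda I/2}$ replaces $p_j$ by $p_j-\lambda x_j$ and leaves $U$ and $B$ unchanged. For every real $\lambda$, this gives

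$$
\epsilon-\lambda q+\tfrac12\lambda^2R^2\ge0 . \tag{B4}
$$

In particular, $|q|\le R\sqrt{2\epsilon}$. Banica used the same device for the classical mass-critical nonlinear Schrödinger equation [17].

Now set $F=\epsilon-\gamma q+\gamma^2R^2$. Equations (B1) and (B3) yield

$$
\dot F=-2\gamma\epsilon+2\gamma^2q+S=2\gamma F+S-4\gamma\big(\epsilon-\gamma q+\tfrac12\gamma^2R^2\big).
$$

The last bracket is nonnegative by Eq. (B4) with $\lambda=\gamma$. Thus $\dot F\le2\gamma F+S$, and

$$
F(s)\le e^{2\gamma s}\Big[\epsilon_0+\gamma^2R_0^2+\frac{c^2(N_0-1)}{24}\big(1-e^{-3\gamma s}\big)\Big].
$$

Equation (B4) with $\lambda=2\gamma$ states that $\epsilon\le2F$. Also, $|\dot R|=|q|/R\le\sqrt{2\epsilon}$. For $0\le s\le t$, with $w=w(t)$ from Eq. (12), we conclude that

$$
2\epsilon\le w^2,\qquad R\le R_0+ws,\qquad |q|\le(R_0+ws)\,w. \tag{B5}
$$

### 3. Spreading

Put $\tau=t-s$. The one-particle part of $(G+\tau P)^2$ is $I+2\tau D+2\tau^2K$, and the rest is a two-particle operator. Therefore

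$$
\frac d{ds}\Big[e^{2\gamma s}\langle(G+\tau P)^2\rangle\Big]=\gamma e^{2\gamma s}\langle I+2\tau D+2\tau^2K\rangle .
$$

This is Tsang's identity [11]. We integrate it and use $K=B+(2K+U)-\mathcal E$:

$$
(\Delta X)^2=\langle(X+Vt)^2\rangle_0+\frac\gamma{N_0}\int_0^te^{\gamma s}\big[R^2+2\tau q+2\tau^2(b+\dot q-\epsilon)\big]ds .
$$

By Eq. (B2), the term containing $b$ gives the second term of $\Lambda$. Two integrations by parts give

$$
\gamma\int_0^te^{\gamma s}R^2\,ds=(e^{\gamma t}-1)R_0^2+2\int_0^t(e^{\gamma t}-e^{\gamma s})\,q\,ds,
$$

$$
\int_0^t2\tau^2e^{\gamma s}\dot q\,ds=\int_0^t(4\tau-2\gamma\tau^2)\,e^{\gamma s}q\,ds .
$$

The boundary term in the first line supplies the first term of $\Lambda$. What remains is

$$
r=\frac{\gamma e^{\gamma t}}{N_0}\int_0^t\big[\tau\,g(\gamma\tau)\,q-2\tau^2e^{-\gamma\tau}\epsilon\big]ds,
$$

$$
g(y)=(6-2y)e^{-y}+\frac{2(1-e^{-y})}y .
$$

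Since $|g|\le8$, Eq. (B5) bounds the modulus of the integral by $4R_0wt^2+\frac43w^2t^3+\frac13w^2t^3$. This proves Eq. (11).

Finally, Eq. (B2) gives $2e^{\gamma s}b\ge v_s^2e^{-\gamma s}$, and Jensen's inequality gives $\int_0^t\tau^2e^{-\gamma s}ds\ge\frac13t^3e^{-\gamma t/4}$. Hence

$$
\Lambda\ge e^{-\gamma t/4}\,\frac{\gamma v_s^2}{3N_0}\,t\,(t_0^2+t^2), \tag{B6}
$$

and Eq. (13) follows.

### 4. Unweighted average

Fix a record of loss times. Let $e_K=\langle K\rangle/N$ and $e_U=\frac c2\langle\delta(x_1-x_2)\rangle$. The inequality $\max|f|^2\le\|f\|\,\|f'\|$ gives $e_U\le\frac c2\sqrt{2e_K}$.

The energy per atom, $e_K-(N-1)e_U$, is constant between events and rises by $e_U$ at each event. Thus $e_K\le e_K(0)+N_0\sup e_U$. Combining the two inequalities gives

$$
\sqrt{2e_K}\le v_*\equiv\sqrt{2e_K(0)}+cN_0 .
$$

It follows that $\langle(x_1+\tau p_1)^2\rangle\le(R_0+v_*t)^2$ at all times $s\le t$.

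By exchange symmetry, an event $N\to N-1$ increases $\langle(X+\tau V)^2\rangle$ by an amount between $0$ and $\langle(x_1+\tau p_1)^2\rangle/(N-1)^2$. A record ending with $N\ge1$ atoms therefore has

$$
0\le\langle X^2\rangle-\langle(X+Vt)^2\rangle_0\le(R_0+v_*t)^2N_0/N^2 .
$$

The final number $N$ is binomial. At fixed $\gamma t>0$, we have $\mathbb E[N^2]/\bar N^2=1+O(N_0^{-1})$ and $\mathbb E[\,|N^{-2}-\bar N^{-2}|;N\ge1]=O(N_0^{-5/2})$, while $N=0$ is exponentially unlikely. The weighted and unweighted averages thus differ by at most

$$
\langle(X+Vt)^2\rangle_0\,O(N_0^{-1})+(R_0+v_*t)^2\,O(N_0^{-3/2}).
$$

For the standard initial state, $v_*=O(v_s)$. By Eq. (B6), the relative difference is then $O(N_0^{-1/2})$.

## Appendix C: Random walk in velocity space

### 1. Breakup in one event

Let $M_1$ be the size of the largest cluster, and let $L=M-M_1$ be the number of atoms shed. The total momentum is diagonal in the Bethe basis. Hence $V'=\sum_aM_av_a/M$ is distributed as $V+\delta V$ in Result 1.

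The internal excitation energy is also diagonal. It equals $T+W$, where

$$
T=\frac12\sum_aM_a(v_a-V')^2,\qquad W=\frac{c^2}{24}\Big(M^3-\sum_aM_a^3\Big).
$$

Both terms are nonnegative, and their sum has mean $Q$. Since $\sum_aM_a^3\le M_1^2M$, we have $W\ge c^2M^2L/24$. Equation (7) then gives

$$
\mathbb E[L]\le\frac{6n^3}{(2n+1)M},\qquad \Pr(M_1<M/2)=O(M^{-2}). \tag{C1}
$$

Let $u=v_1-V'$, which vanishes if $L=0$. Otherwise, the other clusters have total mass $L$ and carry momentum $-M_1u$ in the frame moving at $V'$. The Cauchy-Schwarz inequality gives $T\ge M_1Mu^2/(2L)$. For $M_1\ge M/2$, this implies

$$
u^2\le\frac{4LT}{M^2}\le\frac{96\,WT}{c^2M^4}\le\frac{24\,(T+W)^2}{c^2M^4}.
$$

Consequently,

$$
\mathbb E\big[|u|;\,M_1\ge M/2\big]\le\frac{5Q}{cM^2}=O(c/M). \tag{C2}
$$

### 2. Particle number

Let $\nu$ solve $\dot\nu=-\sum_na_n\nu^{2n-1}$ with $\nu(0)=1$. Note that $\nu(t)>0$. Denote the random soliton size by $\mathcal N(s)$, and stop the process if $\mathcal N$ falls below $\nu(t)N_0/2$.

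Before stopping, there are at most $N_0$ events, each with $M$ of order $N_0$. By Eqs. (C1) and (C2):

- the total number of atoms shed has mean $O(1)$;
- an event with $M_1<M/2$ occurs with total probability $O(1/N_0)$;
- the sum of $|u|$ over all other events has mean $O(c)$.

Each event count, minus its integrated rate, is a martingale with variance at most $N_0$. Moreover, Eq. (4) gives $n\Gamma_{\mathcal N}^{(n)}/N_0=a_n(\mathcal N/N_0)^{2n-1}+O(1/N_0)$. Doob's inequality therefore yields

$$
\frac{\mathcal N(s)}{N_0}=1-\sum_na_n\int_0^s\Big(\frac{\mathcal N}{N_0}\Big)^{2n-1}ds'+o(1),
$$

uniformly up to the stopping time, in probability. By Grönwall's inequality, $\mathcal N/N_0\to\nu$ uniformly in probability. In particular, the probability of stopping before time $t$ tends to zero.

### 3. Velocity and position

The soliton velocity is $V(0)+\sum\delta V+\sum u$. After division by $c\sqrt{N_0}$, the last sum tends to zero uniformly in probability, by the estimates above.

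The rescaled sum $Y(s)=\sum\delta V/(c\sqrt{N_0})$ is a martingale, since every step has conditional mean zero. By Eq. (5), its predictable quadratic variation satisfies

$$
\frac1{c^2N_0}\sum_n\int_0^s\Gamma_{\mathcal N}^{(n)}\sigma_{V,n}^2\,ds'\ \longrightarrow\ C(s)=\sum_n\alpha_na_n\int_0^s\nu^{2n-1}ds'
$$

in probability.

For any $\delta>0$, apply Eq. (A3) with $z=2\delta\sqrt{N_0}/n$. The expected sum of the squared jumps of $Y$ that exceed $\delta$ in modulus is then $O(N_0^{-1/2})$. Hence the largest squared jump has mean tending to zero.

We now use the martingale central limit theorem ([18], Chap. 7, Theorem 1.4). It concerns square-integrable martingales that start at zero and have continuous predictable quadratic variations. Suppose these variations converge in probability to a deterministic continuous function $C$, and the largest squared jump tends to zero in mean. Then the martingales converge in law to a centered Gaussian process with independent increments and variance $C$.

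All conditions hold for $Y$. Time integration is continuous under this convergence, so $\int_0^tY\,ds$ converges to a Gaussian of variance $\int_0^t(t-s)^2\,dC(s)$. The rescaled initial position tends to zero. The initial velocity contributes an independent Gaussian with unscaled variance $\sigma_{V,0}^2t^2$. With $N(s)=N_0\nu(s)$, this proves Eq. (15).

## References

[1] L. Levi, Y. Krivolapov, S. Fishman, and M. Segev, Nat. Phys. **8**, 912 (2012).

[2] C. Weiss, S. L. Cornish, S. A. Gardiner, and H.-P. Breuer, Phys. Rev. A **93**, 013605 (2016); arXiv:1510.05204.

[3] C. Weiss, S. A. Gardiner, and H.-P. Breuer, Phys. Rev. A **91**, 063616 (2015).

[4] L. Khaykovich *et al.*, Science **296**, 1290 (2002).

[5] A. L. Marchant *et al.*, Nat. Commun. **4**, 1865 (2013).

[6] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[7] F. Calogero and A. Degasperis, Phys. Rev. A **11**, 265 (1975).

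[8] Y. Castin and C. Herzog, C. R. Acad. Sci. Paris, Ser. IV **2**, 419 (2001).

[9] J. P. Gordon and H. A. Haus, Opt. Lett. **11**, 665 (1986).

[10] H. A. Haus and Y. Lai, J. Opt. Soc. Am. B **7**, 386 (1990).

[11] M. Tsang, Phys. Rev. A **75**, 063809 (2007); arXiv:0704.0663.

[12] C. Gustin, R. Yanagimoto, E. Ng, and H. Mabuchi, arXiv:2605.17025.

[13] I. Bouchoule, B. Doyon, and J. Dubail, SciPost Phys. **9**, 044 (2020).

[14] A. Hutsalyuk and B. Pozsgay, arXiv:2012.15640.

[15] L. Piroli and P. Calabrese, arXiv:1609.03854.

[16] G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997); S. Prolhac and H. Spohn, J. Math. Phys. **52**, 122106 (2011).

[17] V. Banica, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **3**, 139 (2004).

[18] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, New York, 1986).
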